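\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\def\d{\partial}
\def\ad{\mathop{\mathrm{ad}}}
\def\Aut{\mathrm{Aut}}
\def\Proof{{\sl Proof.}\ }

\title{One quadratic generator for the automorphism groups of free Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_n$ be the free Lie algebra of rank $n$ over a field $K$ of characteristic zero. We prove that for $n\geq 4$ the group $\Aut(L_n)$ is generated by $GL_n(K)$ and the single automorphism $x_1\mapsto x_1+[x_2,x_3]$. The bound on the rank is exact. For $n\geq 5$ the theorem holds over every infinite field. It follows that the same automorphisms generate the tame automorphism group in every variety of Lie algebras. We also show that, in characteristic zero, every element of a free Lie algebra of rank at least $3$ is a sum of primitive elements.
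\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L_n$ be the free Lie algebra over a field $K$ in the variables $x_1,\ldots,x_n$. We write $(f_1,\ldots,f_n)$ for the endomorphism that sends $x_i$ to $f_i$. By a theorem of Cohn \cite{Cohn} from 1964, $\Aut(L_n)$ is generated by the group $GL_n(K)$ of linear automorphisms and the elementary automorphisms
\begin{equation}\label{f1}
\tau_f=(x_1,\ldots,x_{n-1},x_n+f),\qquad f\in L_{n-1}.
\end{equation}
This is the Lie counterpart of Nielsen's theorem on free groups. However, Nielsen's generating set is finite, while Cohn's contains automorphisms of all degrees.

For several other free algebras, all elementary automorphisms can be obtained from one of them. Derksen proved that, in characteristic zero, the affine maps and one quadratic map generate the tame automorphism group of the polynomial algebra in $n\geq 3$ variables \cite[Section 5.2]{Essen}. A version for free associative algebras is given in \cite{KYE}. For the free metabelian Lie algebra $M_n$ the relevant map is
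\begin{equation}\label{f2}
\epsilon=(x_1+[x_2,x_3],x_2,\ldots,x_n).
\end{equation}
Bryant and Drensky \cite{BD} showed that $GL_n(K)$ and $\epsilon$ generate a dense subgroup of $\Aut(M_n)$ if $n\geq 4$ and $\mathrm{char}\,K=0$. Nauryzbaev \cite{Nauryzbaev} showed that they generate the whole tame group of $M_n$ for $n\geq 4$, the case $n=4$, $\mathrm{char}\,K=3$ being excluded. Under the same hypotheses Umirbaev \cite{AutoI,AutoII} proved that one more automorphism, of degree three, is enough to generate $\Aut(M_n)$. He then proved that this automorphism is wild \cite{Wild}.

Here we prove a theorem of this kind for the absolutely free Lie algebra:
\[
\Aut(L_n)=\langle GL_n(K),\epsilon\rangle
\]
if $\mathrm{char}\,K=0$ and $n\geq 4$, or if $K$ is infinite and $n\geq 5$ (Theorem \ref{t2}). For $n=3$ no finite set of nonlinear generators is sufficient. The theorem passes to the tame automorphism groups of the free algebras of all varieties of Lie algebras. In particular, it contains Nauryzbaev's theorem for the fields and ranks just named.

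The difficulty comes from the elements $f$ in (\ref{f1}) that involve all $n-1$ variables. In characteristic zero the polynomial algebra and the free metabelian Lie algebra are spanned by elements which depend on at most two linear forms, so a spare variable is available for commutator calculations. This is false for $L_{n-1}$. We use inner derivations instead of a spare variable. Let $S$ be the Lie algebra generated by the quadratic derivations of divergence zero. If $S$ contains the inner derivations of degree $k$, then the quadratic derivations produce all elements of degree $k+1$. This in turn puts the inner derivations of degree $k+1$ in $S$. With at least four variables the induction starts at $k=2$. With three variables, which is the case needed for $\Aut(L_4)$, we run it inside the second derived ideal, and this takes most of the work.

We use the infinitude of $K$ in an essential way and do not consider finite fields. For infinite fields one case is left.

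\begin{problem}
Do $GL_4(K)$ and $\epsilon$ generate $\Aut(L_4)$ when $K$ is an infinite field of positive characteristic?
\end{problem}

Section 2 fixes the notation and passes from automorphisms to derivations. Section 3 treats free Lie algebras with at least four generators. For three generators, Section 4 constructs a series of inner derivations in $S$, and Section 5 carries out the induction. The theorems are stated and proved in Section 6.

\section{Preliminaries}

Let $m\geq 3$ and let
\[
L=L_m=V_1\oplus V_2\oplus\ldots
\]
be the grading by degree. Set $L'=[L,L]$, $L''=[L',L']$, and $V_k''=V_k\cap L''$. Automorphisms and derivations are composed as maps. Denote by $G_m$ the subgroup of $\Aut(L_m)$ generated by $GL_m(K)$ and $\epsilon$.

For $f\in L$ let $f\d_i$ be the derivation that sends $x_i$ to $f$ and the other variables to zero. Then
\[
[f\d_i,g\d_j]=(f\d_i)(g)\,\d_j-(g\d_j)(f)\,\d_i.
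\]
We define the inner derivation $\ad f$ by $(\ad f)(g)=[g,f]$. For every derivation $D$ we have
\begin{equation}\label{f3}
[D,\ad f]=\ad D(f).
\end{equation}

A derivation is {\em quadratic} if it maps $V_1$ into $V_2$. The quadratic derivations form the $GL_m(K)$-module $V_1^*\otimes\Lambda^2V_1$. Let $Q$ be the kernel of the contraction $V_1^*\otimes\Lambda^2V_1\to V_1$. It is spanned by the derivations
\begin{equation}\label{f4}
[x_j,x_k]\d_i,\qquad [x_i,x_k]\d_i-[x_j,x_k]\d_j\qquad (i,j,k \text{ distinct}).
\end{equation}
For a subspace $W\subseteq L$ we write $Q(W)$ for the span of all $D(w)$ with $D\in Q$ and $w\in W$. Let $S$ be the Lie algebra of derivations generated by $Q$, and set
\[
I=\{f\in L \mid \ad f\in S\}.
\]
The spaces $Q$, $S$ and $I$ are invariant under $GL_m(K)$ and under the linear derivations $x_j\d_i$, because the contraction is equivariant.

The first lemma is the usual Vandermonde argument (compare \cite{BD,SU}).

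\begin{lemma}\label{l1}
Let $K$ be infinite and let $W\subseteq L$ be a $G_m$-invariant subspace. Then $Q(W)\subseteq W$.
\end{lemma}
\Proof Let $f=x_j$ or $f=[x_j,x_k]$, where $i,j,k$ are distinct. For $\lambda\in K$ let $\phi_\lambda$ send $x_i$ to $x_i+\lambda f$ and fix the other variables. This automorphism is linear or is a linear conjugate of $\epsilon$, so it lies in $G_m$. If $w\in W$, then $\phi_\lambda(w)$ is a polynomial in $\lambda$ all of whose values lie in $W$. Hence its coefficients lie in $W$. The coefficient of $\lambda$ is $(f\d_i)(w)$. Thus $W$ is invariant under $x_j\d_i$ and $[x_j,x_k]\d_i$. The remaining derivations in (\ref{f4}) are the commutators $[[x_i,x_k]\d_j,x_j\d_i]$. $\Box$

\begin{lemma}\label{l2}
$(a)$ $Q(I)\subseteq I$.

$(b)$ If $f\in I\cap V_k$, then $[V_1,f]\subseteq Q(V_k)$.

$(c)$ If $D-\ad f\in S$ and $E-\ad g\in S$, then
\[
[D,E]-\ad\big(D(g)-E(f)+[f,g]\big)\in S.
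\]
\end{lemma}
\Proof Part $(a)$ follows from (\ref{f3}). The algebra $S$ is graded, and an element of $S$ that raises degrees by $k$ is a linear combination of compositions $D_1\cdots D_k$ with $D_i\in Q$. Such a composition maps $V_1$ into $Q(V_k)$. Applying this to $\ad f$ gives $(b)$. By (\ref{f3}), the derivation in $(c)$ is equal to $[D-\ad f,E-\ad g]$. $\Box$

\section{Inner derivations}

In this section $m\geq 4$ and the field is arbitrary. The algebras $L_m$ and $M_m$ agree in degrees at most three, so in characteristic zero the next lemma is implicit in the density theorem of \cite{BD}. We give a calculation with integer coefficients.

\begin{lemma}\label{l3}
$V_2\subseteq I$.
\end{lemma}
\Proof By symmetry it is enough to show that $\ad[x_1,x_2]\in S$. Put
\[
X_i=[[x_i,x_1],x_2]\d_i,\qquad Z_i=[[x_i,x_2],x_1]\d_i.
\]
Since $X_1=Z_2=0$, the Jacobi identity gives
\begin{equation}\label{f5}
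\ad[x_1,x_2]=(X_2-Z_1)+\sum_{i=3}^m(X_i-Z_i).
\end{equation}
For distinct $i,j\geq 3$ we have
\[
X_i-Z_j=\big[[x_i,x_1]\d_j,\,[x_j,x_2]\d_i\big]\in S.
\]
As $m\geq 4$, the set $\{3,\ldots,m\}$ has a permutation $\pi$ without fixed points. The sum over $i$ in (\ref{f5}) equals $\sum_{i\geq 3}(X_i-Z_{\pi(i)})$, and so belongs to $S$. Furthermore,
\begin{align*}
\big[[x_1,x_2]\d_3,\,[x_1,x_3]\d_1-[x_4,x_3]\d_4\big]&=-Z_1+X_3-X_4+Z_4,\\
\big[[x_2,x_1]\d_4,\,[x_2,x_4]\d_2-[x_3,x_4]\d_3\big]&=-X_2+Z_4-Z_3+X_3.
\end{align*}
Subtracting the second line from the first and adding $X_4-Z_3$, we obtain $X_2-Z_1\in S$. $\Box$

\begin{proposition}\label{p1}
If $m\geq 4$, then $L'\subseteq I$ and $V_{k+1}=Q(V_k)$ for all $k\geq 1$.
\end{proposition}
\Proof Clearly $V_2=Q(V_1)$, and $V_2\subseteq I$ by Lemma \ref{l3}. Suppose that $V_k\subseteq I$. Lemma \ref{l2}$(b)$ gives $V_{k+1}=[V_1,V_k]=Q(V_k)$. Then Lemma \ref{l2}$(a)$ gives $V_{k+1}\subseteq I$. $\Box$

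\section{Special derivations in rank three}

In this section and the next one, $m=3$ and $\mathrm{char}\,K=0$. The variables are denoted by $x,y,z$.

Let $H\subset L$ be the subalgebra generated by $y,z$. Let $A=K\langle y,z\rangle=A_0\oplus A_1\oplus\ldots$ be its enveloping algebra. It acts on $L$ on the right by
\[
f\cdot y=[f,y],\qquad f\cdot z=[f,z].
\]
The map $w\mapsto x\cdot w$ is a bijection from $A$ onto the space of elements of $L$ of degree one in $x$. Write $f^{(a)}=f\cdot z^a$. The elements $x^{(a)},y^{(b)}$, where $a,b\geq 0$, freely generate a subalgebra of $L$. Both facts are instances of Lazard elimination (see \cite{Reutenauer}).

For a commutative polynomial $p(s,t)=\sum p_{ab}s^at^b$ put
\[
[f,g]_p=\sum p_{ab}[f^{(a)},g^{(b)}].
\]
Then $[f,g]_p\cdot z=[f,g]_{(s+t)p}$. Every element of $L$ of degree one in each of $x,y$ has the form $[x,y]_p$ for a unique $p$. The standard basis of $L/L''$ (see \cite{Bahturin}) shows that
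\begin{equation}\label{f6}
[x,y]_p\in L''\quad\Longleftrightarrow\quad st \text{ divides } p.
\end{equation}

Consider the derivations
\[
h_z=[y,z]\d_y-[x,z]\d_x,\qquad h_y=[z,y]\d_z-[x,y]\d_x
\]
from $Q$. For $v\in\{y,z\}$ the derivation $h_v$ coincides with $\ad v$ on $H$. Therefore, for $g\in H$ and $w\in A$,
\begin{equation}\label{f7}
[h_v,g\d_x]=2[g,v]\d_x,\qquad h_v(x\cdot w)=x\cdot(wv-2vw).
\end{equation}
We also have
\begin{equation}\label{f8}
h_z([x,y]_p)=[x,y]_{(t-s)p}.
\end{equation}
The first formula in (\ref{f7}) and induction on the degree show that $g\d_x\in S$ for all $g\in [H,H]$.

For $p\in K[s,t]$ define
\begin{align*}
D_p&=[x,y]_p\,\d_x+[y,y\cdot p(z,0)]\,\d_y,\\
E_p&=[y,x]_p\,\d_y+[x,x\cdot p(z,0)]\,\d_x.
\end{align*}
Thus $E_p$ is obtained from $D_p$ by interchanging $x$ and $y$.

\begin{lemma}\label{l4}
For every $p$ the derivations
\[
D_p-\tfrac12\ad\big(y\cdot p(z/2,z/2)\big),\qquad E_p-\tfrac12\ad\big(x\cdot p(z/2,z/2)\big)
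\]
belong to $S$.
\end{lemma}
\Proof By symmetry we only consider $D_p$. The space $K[s,t]$ is spanned by the polynomials $t^a$, $s^a-t^a$, and the multiples of $t(s-t)$. We treat these three kinds in turn. If $p(s,0)$ is constant, then $D_p=[x,y]_p\d_x$ and
\begin{equation}\label{f9}
[h_z,D_p]=2D_{tp}.
\end{equation}

First, $D_1-\frac12\ad y=-\frac12h_y\in S$. Since $[h_z,\ad y^{(a)}]=\ad y^{(a+1)}$, formula (\ref{f9}) gives $D_{t^a}-2^{-a-1}\ad y^{(a)}\in S$ for all $a$, as required.

For the other two kinds $p(z/2,z/2)=0$, so we must show that $D_p\in S$. We have
\[
D_{s^a-t^a}=\big[[y,y^{(a)}]\d_x,\,x\d_y\big]\in S.
\]
Finally, let $g=[y^{(a)},y^{(b)}]$ and $r=s^at^b-s^bt^a$. Then $(x\d_y)(g)=[x,y]_r$ and $(x^{(1)}\d_y)(g)=[x,y]_{sr}$. Hence
\[
D_{tr}=[g\d_x,\,x^{(1)}\d_y]-[(g\cdot z)\d_x,\,x\d_y]\in S.
\]
The polynomials $r$ span the products of $s-t$ with the symmetric polynomials. The symmetric polynomials and $t$ generate the algebra $K[s,t]$. By (\ref{f9}), $D_p\in S$ for every multiple $p$ of $t(s-t)$. $\Box$

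By Lemmas \ref{l4} and \ref{l2}$(c)$, each linear relation between the commutators $[D_p,E_q]$ gives an element of $I$. To record this, identify $P=\sum_i p_i\otimes q_i$ with the polynomial
\[
P(s_1,t_1,s_2,t_2)=\sum_i p_i(s_1,t_1)q_i(s_2,t_2).
\]
Put $e=(s+t)/2$ and
\begin{align*}
\Delta(P)&=\sum_i[D_{p_i},E_{q_i}],\\
R(P)&=\tfrac12P(s,t,e,e)+\tfrac12P(e,e,t,s)-\tfrac14P(t/2,t/2,s/2,s/2).
\end{align*}

\begin{lemma}\label{l5}
If $\Delta(P)=0$, then $[x,y]_{R(P)}\in I$.
\end{lemma}
\Proof Let $f=\frac12\,y\cdot p(z/2,z/2)$ and $g=\frac12\,x\cdot q(z/2,z/2)$. Each of the elements $D_p(g)$, $-E_q(f)$, $[f,g]$ has the form $[x,y]_r$. The corresponding polynomials $r$ are
\[
\tfrac12p(s,t)q(e,e),\qquad \tfrac12p(e,e)q(t,s),\qquad -\tfrac14p(t/2,t/2)q(s/2,s/2).
\]
Lemmas \ref{l4} and \ref{l2}$(c)$ now give $\Delta(P)-\ad[x,y]_{R(P)}\in S$ for all $P$. $\Box$

\begin{proposition}\label{p2}
Every element of $L''$ of degree one in each of $x,y$ belongs to $I$.
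\end{proposition}
\Proof We first compute the commutators. Represent $[[x^{(a)},y^{(b)}],y^{(c)}]$ by the monomial $s^au^bv^c$, and put $w=s+u$. We have
\begin{align*}
[D_p,E_q](y)={}&[y,[x,y]_p]_q+[[y,y\cdot p(z,0)],x]_q\\
&-E_q([y,y\cdot p(z,0)]).
\end{align*}
The three summands are represented, in the same order, by the three summands of
\begin{align*}
Y(p,q)={}&-p(s,u)\,q(v,w)+\big(p(u,0)-p(v,0)\big)\,q(u+v,s)\\
&+\big(p(v,0)-p(w,0)\big)\,q(u,s).
\end{align*}
The element $[D_p,E_q](x)$ is obtained from $-[D_q,E_p](y)$ by interchanging $x$ and $y$, and $[D_p,E_q](z)=0$. Consequently $\Delta(P)=0$ whenever
\begin{equation}\label{f10}
\sum_iY(p_i,q_i)=\sum_iY(q_i,p_i)=0.
\end{equation}

For every $k\geq 2$ we exhibit a solution $P_k$ of (\ref{f10}) of degree $k$. Put $\rho=s^2+st+2t^2$ and
\begin{align*}
P_2&=(s+2t)\otimes(s+2t)-1\otimes\rho-\rho\otimes 1,\\
P_3&=1\otimes t\rho+t\rho\otimes 1-t\otimes\rho-\rho\otimes t-s\otimes st-st\otimes s,\\
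P_k&=t_1^{k-3}t_2(t_2-s_1-t_1)(t_1-s_2-t_2),\qquad k\geq 4.
\end{align*}
The tensors $P_2$ and $P_3$ are symmetric, so the two sums in (\ref{f10}) coincide for them. These sums vanish because
\begin{align*}
Y(s+2t,s+2t)&=-v^2-vw-4s^2-7su-4u^2\\
&=Y(1,\rho)+Y(\rho,1)
\end{align*}
and
\begin{align*}
Y(s,st)+Y(st,s)&=-s(v^2+vw+su)\\
&=Y(1,t\rho)+Y(t\rho,1)-Y(t,\rho)-Y(\rho,t).
\end{align*}
If $k\geq 4$, then all $p_i$ and $q_i$ can be taken divisible by $t$, and only the first summand of $Y$ contributes. The two sums are then $-P_k(s,u,v,w)$ and $-P_k(v,w,s,u)$. Both are zero since $w=s+u$.

Substitution in the definition of $R$ gives
\[
R(P_2)=\tfrac{15}{16}\,st,\qquad R(P_3)=-\tfrac{31}{32}\,st(s+t),
\]
and, for $k\geq 4$,
\[
R(P_k)=\tfrac12e^2st^{k-3}+\tfrac12e^{k-2}st-2^{-k-2}st^{k-3}(s-2t)(t-2s).
\]
The last polynomial takes the value $1-2^{-k-2}$ at $s=t=1$. Thus, for every $k\geq 2$, the form $R(P_k)$ has degree $k$, is divisible by $st$, and is not divisible by $t-s$. By Lemma \ref{l5}, $[x,y]_{R(P_k)}\in I$.

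Now let $p$ be any form of degree $k$ divisible by $st$. Then
\[
p=\lambda R(P_k)+(t-s)p',
\]
where $\lambda\in K$ and $p'$ is a form of degree $k-1$ divisible by $st$. If $k=2$, then $p'=0$. By (\ref{f8}), Lemma \ref{l2}$(a)$ and induction on $k$, we get $[x,y]_p\in I$. In view of (\ref{f6}) this proves the proposition. $\Box$

\section{Inductive lemma}

We use complete reducibility of the rational representations of general linear groups in characteristic zero, together with Pieri's rule (see \cite{FH}). Irreducible polynomial modules are denoted by their partitions.

Put $\omega=[y,z]$. Let $C=A\omega A$ be the commutator ideal of $A$, and set $N=A_1C$ and $N_d=N\cap A_d$. The elements $[x,v]\cdot y^iz^j$, where $v\in\{y,z\}$, are linearly independent modulo $L''$, and $x\cdot N\subseteq L''$. Hence
\begin{equation}\label{f11}
x\cdot A\cap L''=x\cdot N.
\end{equation}

Let $\sigma$ be the linear operator on $A_d$ that moves the last letter of a word to the front, and put $\theta=1-2\sigma$. By (\ref{f7}),
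\begin{equation}\label{f12}
h_v(x\cdot w)=x\cdot\theta(wv),\qquad w\in A_{d-1},\quad v\in\{y,z\}.
\end{equation}
The operator $\theta$ commutes with $GL_2(K)=GL(A_1)$. It is invertible, since $\sigma^d=1$ and therefore
\begin{equation}\label{f13}
(1+2\sigma+\ldots+2^{d-1}\sigma^{d-1})\,\theta=1-2^d.
\end{equation}

\begin{lemma}\label{l6}
Let $d\geq 1$. Every element of $V_{d+1}$ of degree at most one in $x$ belongs to $Q(V_d)$.
\end{lemma}
\Proof For degree zero in $x$, use that $h_y$ and $h_z$ act on $H$ as $\ad y$ and $\ad z$. For degree one, use (\ref{f12}) and the invertibility of $\theta$. $\Box$

\begin{lemma}\label{l7}
Let $d\geq 4$ and suppose that $V_d''\subseteq I$. Then every element of $V_{d+1}''$ of degree at most one in $x$ belongs to $I$.
\end{lemma}
\Proof The elements of $L''$ of degree zero in $x$ form the second derived ideal $H''$ of $H$. We have $[H,H]=\omega\cdot A$, $C=\omega A+N$, and $\omega\cdot\omega=0$. Hence $H''\subseteq\omega\cdot C=\omega\cdot N$. Since $\omega\d_x\in Q$, Lemma \ref{l2}$(a)$ gives
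\begin{equation}\label{f14}
H''\cap V_{d+1}\subseteq(\omega\d_x)(x\cdot N_{d-1})\subseteq Q(V_d'')\subseteq I.
\end{equation}

For degree one in $x$, put
\[
J=\{u\in N_d\mid x\cdot u\in I\},\qquad J_0=\theta(N_{d-1}A_1).
\]
These are $GL_2(K)$-modules, and $J_0\subseteq J$ by (\ref{f11}) and (\ref{f12}). We must prove that $J=N_d$. Since $\theta$ is invertible,
\[
A_d/J_0\cong A_d/(A_1CA_1\cap A_d)\cong A_1\otimes \mathrm{Sym}^{d-2}A_1\otimes A_1.
\]
This module has one constituent $(d)$, two constituents $(d-1,1)$, and one constituent $(d-2,2)$. By Proposition \ref{p2}, the quotient $N_d/J$ has no nonzero vector of degree one in $y$. So $(d)$ and $(d-1,1)$ do not occur in it. It remains to show that $(d-2,2)$ occurs in $J/J_0$.

Consider
\[
g=[y^{(1)},y^{(2)}]\cdot z^{d-4}\in H''\cap V_{d+1}
\]
and define $u\in A_d$ by $(x\d_z)(g)=x\cdot u$. By (\ref{f14}), and because $I$ and $L''$ are invariant under $x\d_z$, we have $u\in J$. The element $u$ has degree $2$ in $y$ and degree $d-2$ in $z$. We show that its class modulo $J_0$ is a nonzero highest weight vector.

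Put $r(s,t)=st(t-s)(s+t)^{d-4}$. Since $(z\d_y)(g)=0$ and $[z\d_y,x\d_z]=-x\d_y$, we get
\[
(z\d_y)(x\cdot u)=-(x\d_y)(g)=-[x,y]_r.
\]
By (\ref{f6}) and (\ref{f8}), this element belongs to $h_z(x\cdot N_{d-1})\subseteq x\cdot J_0$. Thus the raising operator $z\d_y$ annihilates the class of $u$.

For $w\in A_d$ let $\nu(w)$ be the coefficient of the word $yz^{d-2}y$ in
\[
(1+2\sigma+\ldots+2^{d-1}\sigma^{d-1})(w).
\]
This word does not occur in any element of $A_1CA_1$. By (\ref{f13}), $\nu(J_0)=0$. To compute $\nu(u)$, represent $z^ayz^byz^c$ by the monomial $\alpha^a\beta^b\gamma^c$. If $w$ is represented by $F(\alpha,\beta,\gamma)$, then the definition of $\nu$ gives
\[
\nu(w)=2F(1,0,2)+F(0,1,0).
\]
The element $g\in A$ is represented by $r(\beta-\alpha,\gamma-\beta)$. If we write $g=yg_y+zg_z$ in $A$, then $(x\d_z)(g)=x\cdot g_z$, as one checks by induction on Lie monomials. Therefore $u=g_z$ is represented by
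\[
\frac{r(\beta-\alpha,\gamma-\beta)-r(\beta,\gamma-\beta)}{\alpha},
\]
and
\[
\nu(u)=2r(-1,2)-\frac{\d r}{\d s}(1,-1)=
\begin{cases}
-15, & d=4,\\
-14, & d=5,\\
-12, & d\geq 6.
\end{cases}
\]
So $u\notin J_0$. Hence $(d-2,2)$ occurs in $J/J_0$, and $J=N_d$. $\Box$

\begin{proposition}\label{p3}
If $m=3$ and $\mathrm{char}\,K=0$, then $L''\subseteq I$ and $V_{d+1}=Q(V_d)$ for all $d\geq 1$.
\end{proposition}
\Proof For $d\leq 3$ we have $V_d''=0$. The space $V_4''$ is spanned by the three elements obtained from $[[x,z],[y,z]]$ by permuting the variables. So $V_4''\subseteq I$ by Proposition \ref{p2}. It is now enough to assume that $V_d''\subseteq I$ and to deduce that $V_{d+1}=Q(V_d)$ and, for $d\geq 4$, that $V_{d+1}''\subseteq I$.

Write $V_d=V_d''\oplus U_d$ as a $GL_3(K)$-module. Then $U_1=V_1$. For $d\geq 2$ the module $U_d$ is a homogeneous component of the free metabelian Lie algebra, and hence is irreducible with partition $(d-1,1)$ (see \cite{Bahturin}). By Lemma \ref{l2}$(b)$,
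\[
V_{d+1}=[V_1,V_d'']+[V_1,U_d]\subseteq Q(V_d'')+Q(U_d)+[V_1,U_d].
\]
The last two summands are obtained by applying quadratic derivations to $U_d$. Consequently,
\[
\overline V=V_{d+1}/Q(V_d'')
\]
is a homomorphic image of $V_1^*\otimes\Lambda^2V_1\otimes U_d$. By Pieri's rule, every constituent $(\lambda_1,\lambda_2,\lambda_3)$ of $\overline V$ has $\lambda_3\leq 1$. Such a constituent contains a weight vector of degree $\lambda_3$ in $x$. Thus every nonzero subquotient of $\overline V$ has a nonzero weight vector of degree at most one in $x$.

The module $V_{d+1}/Q(V_d)$ is a quotient of $\overline V$. By Lemma \ref{l6} it has no such vector, so it is zero. Now let $d\geq 4$. Since $Q(V_d'')\subseteq I\cap V_{d+1}''$, the module $V_{d+1}''/(I\cap V_{d+1}'')$ is a subquotient of $\overline V$. It is zero by Lemma \ref{l7}. $\Box$

\section{Main results}

An element of $L_m$ is {\em primitive} if it belongs to a set of free generators. For polynomial algebras and free metabelian Lie algebras, sums of primitive elements were studied in \cite{AD}.

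\begin{theorem}\label{t1}
Suppose that $\mathrm{char}\,K=0$ and $m\geq 3$, or that $K$ is infinite and $m\geq 4$. Then $L_m$ is spanned by the $G_m$-orbit of $x_1$. In particular, every element of $L_m$ is a sum of primitive elements.
\end{theorem}
\Proof The span $W$ of the orbit is $G_m$-invariant and contains $V_1$. By Lemma \ref{l1}, $Q(W)\subseteq W$. By Propositions \ref{p1} and \ref{p3}, $W$ contains every $V_k$. The last assertion follows because a nonzero scalar multiple of a primitive element is primitive. $\Box$

The reduction of the next theorem to a statement about an invariant subspace follows the pattern of Derksen's proof.

\begin{theorem}\label{t2}
Suppose that $\mathrm{char}\,K=0$ and $n\geq 4$, or that $K$ is infinite and $n\geq 5$. Then the automorphism group of the free Lie algebra $L_n$ is generated by the linear automorphisms and the quadratic automorphism (\ref{f2}).
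\end{theorem}
\Proof In the notation of (\ref{f1}), put
\[
W=\{f\in L_{n-1}\mid \tau_f\in G_n\}.
\]
We have $\tau_f\tau_g=\tau_{f+g}$. If $\delta=(x_1,\ldots,x_{n-1},\lambda x_n)$ with $\lambda\neq 0$, then $\delta^{-1}\tau_f\delta=\tau_{\lambda f}$. Hence $W$ is a subspace, and it contains $x_1$.

Extend the automorphisms of $L_{n-1}$ to $L_n$ by fixing $x_n$. Then $G_{n-1}\subseteq G_n$, and
\[
\phi\,\tau_f\,\phi^{-1}=\tau_{\phi(f)},\qquad \phi\in G_{n-1}.
\]
So $W$ is $G_{n-1}$-invariant. Theorem \ref{t1} with $m=n-1$ gives $W=L_{n-1}$. Thus $G_n$ contains all automorphisms (\ref{f1}), and $G_n=\Aut(L_n)$ by Cohn's theorem. $\Box$

\begin{corollary}\label{c1}
Under the hypotheses of Theorem \ref{t2}, the group of automorphisms of $L_n$ that act trivially on $L_n/L_n'$ is generated by the linear conjugates of $\epsilon$.
\end{corollary}
\Proof Let $B$ be the subgroup generated by these conjugates. It acts trivially on $L_n/L_n'$ and is normalized by $GL_n(K)$. By Theorem \ref{t2}, $\Aut(L_n)=B\cdot GL_n(K)$. A linear automorphism that acts trivially on $L_n/L_n'$ is the identity. $\Box$

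\begin{corollary}\label{c2}
Under the hypotheses of Theorem \ref{t2}, let $F$ be the free algebra of rank $n$ in any nontrivial variety of Lie algebras over $K$. Then the group of tame automorphisms of $F$ is generated by $GL_n(K)$ and $\epsilon$.
\end{corollary}
\Proof Every elementary automorphism of $F$ is induced by an elementary automorphism of $L_n$. $\Box$

Theorem \ref{t2} does not extend to rank three. This reflects the amalgamated product structure of $\Aut(L_3)$ (see \cite{ANU}), and we include the short argument.

\begin{proposition}\label{p4}
Over any field, $\Aut(L_3)$ is not generated by $GL_3(K)$ and finitely many other automorphisms.
\end{proposition}
\Proof Let $B_d$ be the group of automorphisms $(l_1,l_2,\lambda z+f)$, where $l_1,l_2$ are linear in $x,y$, and $f=f(x,y)$ has degree at most $d$. By Cohn's theorem, $\Aut(L_3)$ is the ascending union of the groups $\Gamma_d=\langle GL_3(K),B_d\rangle$. It is enough to show that $\Gamma_d\neq\Aut(L_3)$ for each $d$.

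Every element of $\Gamma_d$ can be written as
\[
\phi=\alpha_1\beta_1\cdots\alpha_k\beta_k\alpha_{k+1},
\]
where $\alpha_i\in GL_3(K)$, $\beta_i\in B_d\setminus B_1$, and $\alpha_2,\ldots,\alpha_k\notin B_1$. We claim that, for $1\leq j\leq k$, the components of $\alpha_1\beta_1\cdots\alpha_j\beta_j=(f_1,f_2,f_3)$ satisfy
\[
\deg f_3>\max(\deg f_1,\deg f_2),
\]
and that this maximum exceeds $1$ when $j\geq 2$.

Indeed, let $\alpha_1\beta_1\cdots\beta_{j-1}\alpha_j=(g_1,g_2,g_3)$ and let $c$ be the largest degree of the $g_i$. If $j=1$, all $g_i$ are linear. If $j\geq 2$, then $c>1$, and the induction hypothesis together with $\alpha_j\notin B_1$ shows that $g_1$ or $g_2$ has degree $c$. Choose a basis of $Kg_1+Kg_2$ whose highest homogeneous parts are linearly independent. By the Shirshov--Witt theorem (see \cite{Reutenauer}), these two parts are free generators of the subalgebra they generate. Hence every nonlinear Lie polynomial in $g_1,g_2$ has degree greater than $c$. The claim follows.

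So if $k\geq 2$, the linear elements in the span of the components of $\phi$ form a space of dimension at most one. If $k\leq 1$, all components of $\phi$ have degree at most $d$. An automorphism $(x,y,z+f(x,y))$ with $\deg f>d$ has neither property, and therefore does not belong to $\Gamma_d$. $\Box$

\end{document}
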